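# A short proof of the Klein–Tsang quantitative unique continuation principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the quantitative unique continuation principle of Klein and Tsang for $-\Delta+V$ with $V\in L^\infty+L^p$. The proof has two steps. The first is an integration by parts against an explicit bounded weight. The second shows that, on balls where this weight is nearly constant, an $L^p$ potential acts like a bounded one. One argument covers all dimensions and all endpoint cases, and gives a slightly stronger theorem.

## 1. Introduction

Write $\|\cdot\|_E$ for the norm of $L^2(E)$. Throughout, $\Omega\subset\mathbb R^d$ is open, $V=V^{(1)}+V^{(2)}$ is measurable with $\|V^{(1)}\|_{L^\infty}\le K_1$, and
$$
\psi\in L^2(\Omega),\qquad \Delta\psi\in L^2_{\rm loc}(\Omega),\qquad \zeta:=-\Delta\psi+V\psi\in L^2(\Omega).
$$
The set $\Theta\subset\Omega$ is bounded and measurable, with $\|\psi\|_\Theta>0$. We put
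$$
L=\log\frac{\|\psi\|_\Omega}{\|\psi\|_\Theta}\ge 0,\qquad n=\max\{d,2\},
$$
and assume $n\le p\le\infty$. For $p=\infty$, exponents are understood as limits.

The main theorem of Klein and Tsang [KT, Theorem 1.1] is the following, with its cases merged by means of $n$.

**Theorem A (Klein–Tsang).** *Let $V$ and $\psi$ be real and $x_0\in\Omega\setminus\overline\Theta$. Suppose that*
$$
Q:=\sup_{y\in\Theta}|y-x_0|\ge1,\qquad B(x_0,6Q+2)\subset\Omega,\qquad 0<\delta\le\min\{\operatorname{dist}(x_0,\Theta),\tfrac12\}.
$$
*Assume one of the following:*

*(a) $\|V^{(2)}\|_{L^p}\le K_2$ and $(d,p)\ne(2,2)$;*

*(b) $d=2$, $p<\infty$ and $\big\||V^{(2)}|^p\big\|_{\varphi^*}\le K_2^p$.*

*Then, with $K=K_1+K_2$ and a constant $m_d$ depending only on $d$,*
$$
\Big(\frac\delta Q\Big)^{m_d\big(1+K^{\frac{2p}{3p-2n}}\big)\big(Q^{\frac{4p-2n}{3p-2n}}+L\big)}\|\psi\|_\Theta^2\le\|\psi\|_{B(x_0,\delta)}^2+\delta^2\|\zeta\|_\Omega^2 .
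$$

In (b), $\|f\|_{\varphi^*}=\inf\{k>0:\int\varphi^*(|f|/k)\le1\}$, where $\varphi^*(z)=0$ for $0\le z\le1$ and $\varphi^*(z)=z\log z-z+1$ for $z>1$.

### Previous work

For bounded potentials the result is due to Bourgain and Kenig [BK], with later versions in [GK, BKl]. The proof in [KT] quotes the Carleman estimate of Escauriaza and Vessella [EV], including its gradient term. It cuts off $\psi$ near the pole of the weight and near the boundary, and controls the resulting errors by a Caccioppoli inequality for $-\Delta+V$. The potential is truncated at an optimized height. The cases $d\ge3$, $d=2$ and $d=1$ are treated separately, the second with a Moser–Trudinger inequality and Orlicz duality.

The closest later work is as follows.

* Dicke, Rose, Seelmann and Tautenhahn [DRST] study spectral subspaces. They treat all dimensions together under the hypothesis $\|Vf\|^2\le\lambda_1\|\nabla f\|^2+\lambda_2\|f\|^2$, and they quote the same Carleman estimate.
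* Davey and Zhu [DZ1, DZ2], Davey [D1], and Malinnikova and Zhu [MZ] use $L^p$–$L^q$ Carleman estimates. For $\zeta=0$ they reach rougher potentials and, in a range of $p$, better powers of the norm of $V$. Where [MZ] obtains the power $2p/(3p-2d)$, it follows the scheme described above, with an $\varepsilon$-loss when $d=2$.
* Davey [D2] recovers that power without Carleman estimates, and for more general operators, through the monotonicity of a frequency function and a three-ball inequality. Her order-of-vanishing theorem concerns bounded solutions with $\zeta=0$, and its constants depend on $p$.

### What is new

The contribution of this note is a simpler proof. It yields the following statement, which contains Theorem A (see Section 5).

**Theorem B.** *Let $V$ and $\psi$ be real or complex, with $\|V^{(2)}\|_{L^p}\le K_2$. Suppose that*
$$
Q>0,\qquad \Theta\subset\overline{B(x_0,Q)},\qquad \overline{B(x_0,2Q)}\subset\Omega,\qquad 0<\delta\le Q/2 .
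$$
*Put $b=2p/(3p-2d)$ and*
$$
N=1+K_1^{2/3}Q^{4/3}+K_2^{\,b}\,Q^{1+b/2}+L .
$$
*Then, with a constant $m$ depending only on $d$,*
$$
(\delta/Q)^{mN}\|\psi\|_\Theta^2\le\|\psi\|^2_{B(x_0,\delta)}+\delta^4\|\zeta\|_\Omega^2 .
$$

There are two simplifications.

1. Our weight is bounded at the origin and vanishes on the boundary of the ball. The Carleman inequality (Lemma 1) therefore applies to the solution itself, and it is proved in full with a single multiplier. There are no cutoff errors, so no Caccioppoli inequality for $-\Delta+V$ is needed.
2. The potential is estimated locally, at the scale of the weight (Lemma 2). This removes the gradient term, the optimized truncation, the Moser–Trudinger inequality, Orlicz duality and the distinction between dimensions. It also shows that $V^{(2)}\in L^2$ suffices when $d=2$.

Beyond calculus, we use the inequalities of Hölder and Young, the fundamental solution of $\Delta$, the density of smooth functions in $H^2$ of a ball, and the fact that $\psi,\Delta\psi\in L^2_{\rm loc}$ implies $\psi\in H^2_{\rm loc}$. We do not claim that the exponents are optimal.

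The individual devices have precedents. The multiplier is that of Rellich and Pohozaev. Banerjee, Garofalo and Manna [BGM] use Rellich identities to prove Carleman estimates with singular convexified power weights. Powers of $1-|x|^2$ remove boundary terms in the frequency functions of Kukavica [K] and Davey [D2]. Weights whose convexity fails on the observation set are familiar from Fursikov and Imanuvilov [FI]. Localization at a slowly varying scale is as in Hörmander [H, §1.4].

Below, $C$ denotes constants that depend only on $d$.

## 2. A Carleman inequality without support conditions

Let $B_r=B(0,r)$, $B=B_1$ and $\|\cdot\|=\|\cdot\|_B$. Fix $0<r\le\frac14$ and $\alpha\ge64$, and put $\varepsilon=r^6$. On $\overline B$ define
$$
s=|x|^2,\qquad t=1-s,\qquad \sigma=\sqrt{\varepsilon+s},
$$
$$
W=\sigma^{-2\alpha}e^{\alpha s/2},\qquad w=t^2W,\qquad \rho=\sigma w .
$$
We regard radial functions as functions of $s$, and a prime means $d/ds$. Since $\sigma^2\le\frac32$, the function $W(s)$ is decreasing, and
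$$
\nabla w=-g\,w\,x,\qquad\text{where}\quad g=\frac{2\alpha}{\sigma^2}-\alpha+\frac4t\ \ge\ \frac{\alpha}{2\sigma^2}. \tag{1}
$$

**Lemma 1.** *For every $u\in H^2(B)$,*
$$
\|Wu\|\le C\Big(\alpha^{-3/2}\|\rho\,\Delta u\|+r^{-3}W(0)\|u\|_{B_r}+W(\tfrac12)\|u\|\Big).
$$

*Proof.* The weights are bounded, so we may assume that $u$ is real and smooth on $\overline B$. Put $v=wu$ and $Dv=x\cdot\nabla v+\frac{d-2}2v$. By (1),
$$
w\Delta u=(\nabla+gx)\cdot(\nabla+gx)v=\Delta v+2g\,Dv+Pv,\qquad P=sg^2+2(sg)'. \tag{2}
$$
Because of the factor $t^2$ in $w$, the functions $v$, $\nabla v$ and $Pv^2$ are smooth on $\overline B$ and vanish on $\partial B$. Integration by parts over $B$ gives
$$
\int\Delta v\,Dv=-\frac d2\int|\nabla v|^2-\frac12\int x\cdot\nabla|\nabla v|^2=0,
$$
$$
\int Pv\,Dv=-\int\Big(P+\frac12x\cdot\nabla P\Big)v^2=\int Fv^2,\qquad F:=-(sP)'.
$$
Multiply (2) by $Dv$, integrate, and complete the square:
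$$
\int t^4F\,W^2u^2=\int\Big(w\Delta u\,Dv-2g(Dv)^2\Big)\le\int\frac{(w\Delta u)^2}{8g}\le\frac1{4\alpha}\|\rho\,\Delta u\|^2. \tag{3}
$$

It remains to bound $t^4F$ from below. Let $h=sg$. Then $sP=h^2+2sh'$, so $F=-2(h+1)h'-2sh''$. From (1),
$$
1\le h+1\le\frac{3\alpha}t,\qquad h'=\frac{2\alpha\varepsilon}{\sigma^4}-\alpha+\frac4{t^2},\qquad h''\le\frac8{t^3}.
$$
Hence $t^4F\ge-2t^4(h+1)h'-16$. For $s\ge r^2$ we also have $\varepsilon/\sigma^4\le r^2\le\frac1{16}$ and $s/\sigma^2\ge\frac34$. This gives the following bounds.

* If $r^2\le s\le\frac12$, then $h\ge\alpha$ and $h'\le-\alpha/2$, so $t^4F\ge\alpha^2/16-16\ge\alpha^2/32$.
* If $s>\frac12$, then $h'\le4/t^2$, so $t^4F\ge-24\alpha-16\ge-\alpha^2$.
* If $s<r^2$, then $h'\le2\alpha/\varepsilon$, so $t^4F\ge-13\alpha^2/\varepsilon$.

Thus, on all of $B$,
$$
\alpha^{-2}t^4F\ge\tfrac1{32}-14r^{-6}\,\mathbf 1_{\{s<r^2\}}-2\cdot\mathbf 1_{\{s>1/2\}} .
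$$
Insert this in (3) and use that $W$ is decreasing. ∎

## 3. The potential at the scale of the weight

Put $\theta=d/p\in[0,1]$. The next lemma says that a potential $U\in L^p$ acts like a bounded potential of size $\alpha^\theta\|U\|_{L^p}$.

**Lemma 2.** *For $n\le p\le\infty$, $U\in L^p(B)$ and $u\in H^2(B)$,*
$$
\|\rho\,Uu\|\le C\alpha^{\theta}\|U\|_{L^p}\big(\|Wu\|+\alpha^{-2}\|\rho\,\Delta u\|\big).
$$

*Proof.* We start from a standard unweighted estimate: if $B(y,2\lambda)\subset B$, then
$$
\int_{B(y,\lambda)}|Uu|^2\le C\|U\|_{L^p}^2\,\lambda^{-2\theta}\int_{B(y,2\lambda)}\big(|u|^2+\lambda^4|\Delta u|^2\big). \tag{4}
$$
To prove it, rescale to $y=0$ and $\lambda=1$. Let $G$ be the fundamental solution of $\Delta$ multiplied by a fixed function in $C_c^\infty(B_1)$ that equals $1$ near $0$. Then $\Delta G=\delta_0-k$ with $k\in C_c^\infty(B_1)$, so
$$
u=k*u+G*\Delta u\quad\text{on }B_1 .
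$$
Both kernels lie in $L^1\cap L^{n/(n-1)}$, so their $L^{p/(p-1)}$ norms are at most $C$. For $\frac1q=\frac12-\frac1p$, Young's inequality gives $\|u\|_{L^q(B_1)}\le C(\|u\|_{B_2}+\|\Delta u\|_{B_2})$. Hölder's inequality now gives (4).

We apply (4) at the scale $\ell=\sigma t/\alpha$. Since $|x|\le\sigma\le2$, formula (1) gives
$$
|\nabla\ell|\le\frac5\alpha\le\frac14,\qquad |\nabla\log\rho|\le\frac{1+2\alpha}\sigma+\frac4t\le\frac3\ell .
$$
Moreover $\ell=0$ on $\partial B$. So for each $y\in B$ the ball $B(y,2\ell(y))$ lies in $B$, and on this ball
$$
\tfrac12\le\ell/\ell(y)\le\tfrac32,\qquad e^{-12}\le\rho/\rho(y)\le e^{12}. \tag{5}
$$
Take $\lambda=\ell(y)$ in (4) and multiply by $\rho(y)^2\ell(y)^{-d}$. By (5) we may move the factors inside the integrals:
$$
\int_{|x-y|<\ell(y)}|\rho Uu|^2\,\frac{dx}{\ell^{d}}\le C\|U\|_{L^p}^2\int_{|x-y|<2\ell(y)}\rho^2\ell^{-2\theta}\big(|u|^2+\ell^4|\Delta u|^2\big)\frac{dx}{\ell^{d}} .
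$$
Integrate over $y\in B$ and exchange the order of integration. For fixed $x$, (5) shows that the range of $y$ contains $B(x,\ell(x)/2)$ on the left and is contained in $B(x,4\ell(x))$ on the right. Therefore
$$
\|\rho\,Uu\|\le C\|U\|_{L^p}\big(\|\ell^{-\theta}\rho\,u\|+\|\ell^{2-\theta}\rho\,\Delta u\|\big).
$$
Finally, $\ell^{-\theta}\rho=\alpha^\theta\sigma^{1-\theta}t^{2-\theta}W\le2\alpha^\theta W$ and $\ell^{2-\theta}\le4\alpha^{\theta-2}$. ∎

## 4. Proof of Theorem B

Let $R=2Q$, $r=\delta/R\le\frac14$ and $\alpha=AN$. The constant $A\ge64$ will be taken large depending only on $d$; the constants $C$ do not depend on it. For $x\in B$ put
$$
u(x)=\psi(x_0+Rx),\qquad U_j(x)=R^2V^{(j)}(x_0+Rx),\qquad f(x)=R^2\zeta(x_0+Rx).
$$
Then $u\in H^2(B)$ and $\Delta u=U_1u+U_2u-f$.

Since $1/b=\frac32-\theta$ and $1+b/2=(2-\theta)b$, the definition of $N$ gives $K_1Q^2\le N^{3/2}$ and $K_2Q^{2-\theta}\le N^{3/2-\theta}$. Hence
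$$
\|U_1\|_{L^\infty}+\alpha^\theta\|U_2\|_{L^p}\le4K_1Q^2+4\alpha^\theta K_2Q^{2-\theta}\le8A^{-1/2}\alpha^{3/2}.
$$

Consider the finite quantity $Z=\|Wu\|+\alpha^{-3/2}\|\rho\,\Delta u\|$. Apply Lemma 2 to $U_1$ with exponent $\infty$ and to $U_2$ with exponent $p$. Since $\rho\le2W(0)$, the equation for $u$ gives
$$
\alpha^{-3/2}\|\rho\,\Delta u\|\le CA^{-1/2}Z+2W(0)\|f\| .
$$
Together with Lemma 1, this yields
$$
Z\le CA^{-1/2}Z+Cr^{-3}W(0)\big(\|u\|_{B_r}+\|f\|\big)+CW(\tfrac12)\|u\| .
$$
For large $A$, the first term on the right is absorbed into the left.

We have $Z\ge W(\frac14)\|u\|_{B_{1/2}}$. Since $\varepsilon=r^6\le4^{-6}$, we also have
$$
W(0)=r^{-6\alpha},\qquad W(\tfrac14)\ge1,\qquad \frac{W(\frac12)}{W(\frac14)}=\Big(\frac{\varepsilon+1/4}{\varepsilon+1/2}\,e^{1/8}\Big)^{\alpha}\le\Big(\frac35\Big)^\alpha\le e^{-\alpha/2}.
$$
Therefore
$$
\|u\|_{B_{1/2}}\le Cr^{-6\alpha-3}\big(\|u\|_{B_r}+\|f\|\big)+Ce^{-\alpha/2}\|u\| .
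$$
Undo the scaling, using $R^2=\delta^2r^{-2}$ and $\Theta\subset\overline{B(x_0,R/2)}$:
$$
\|\psi\|_\Theta\le Cr^{-6\alpha-5}\big(\|\psi\|_{B(x_0,\delta)}+\delta^2\|\zeta\|_\Omega\big)+Ce^{-\alpha/2}\|\psi\|_\Omega .
$$
Since $\alpha\ge A+2L$, the last term is at most $Ce^{-A/2}\|\psi\|_\Theta$, and it too is absorbed for large $A$. Squaring gives
$$
\|\psi\|_\Theta^2\le Cr^{-12\alpha-10}\big(\|\psi\|^2_{B(x_0,\delta)}+\delta^4\|\zeta\|_\Omega^2\big).
$$
Finally, $(\delta/Q)^2\le r\le\frac14$, so for large $A$ we have $Cr^{-12\alpha-10}\le r^{-13\alpha}\le(\delta/Q)^{-26\alpha}$. This proves Theorem B with $m=26A$. ∎

## 5. Theorem B contains Theorem A

The geometric hypotheses of Theorem A imply those of Theorem B, and they give $\delta^4\le\delta^2$.

In case (a), put $\beta=2p/(3p-2n)$. Then $\frac23\le b\le\beta\le2$ and $1+\beta/2=(4p-2n)/(3p-2n)$. Since $Q\ge1$,
$$
N\le3(1+K^\beta)\big(Q^{1+\beta/2}+L\big). \tag{6}
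$$
As $\delta/Q<1$, the conclusion follows. This argument also applies when $(d,p)=(2,2)$.

Case (b) reduces to the $L^p$ hypothesis. If $K_2=0$, then $V^{(2)}=0$ almost everywhere. Otherwise $\int\varphi^*(|V^{(2)}|^p/K_2^p)\le1$ by monotone convergence. Since $\varphi^*(z)\ge z$ for $z\ge e^2$, and $p\ge2$, we get
$$
\int_{\{|V^{(2)}|>eK_2\}}|V^{(2)}|^p\le K_2^p .
$$
Move the remaining part of $V^{(2)}$, which is bounded by $eK_2$, into $V^{(1)}$. Theorem B then applies with $K_1+eK_2$ in place of $K_1$. This multiplies $K$ by at most $4$, and the right side of (6) by at most $16$.

Thus Theorem A holds in all cases with $m_d=48m$. ∎
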